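\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\e{\mathrm{e}}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\R{\mathcal{R}}
\def\F{\mathcal{F}}

\title{A Bound on the Spatial String Tension in the Deconfined Phase from Einstein--Dilaton Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spatial string tension of a large $N$ gauge theory without quarks is studied in Einstein--dilaton gravity, for an arbitrary asymptotically free potential that confines through a single wall. For all $T\geq T_c$, its ratio to the zero-temperature tension is shown to obey a parameter-free upper bound built from the equation of state alone. In particular, the tension always drops at deconfinement. For the fuzzy bag equation of state the drop exceeds $18\%$, and between $1.2\,T_c$ and $3\,T_c$ a refined form of the bound runs close to the Andreev--Zakharov curve.
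\end{abstract}

\section{Introduction}

In a pure $SU(N)$ gauge theory, spatial Wilson loops keep their area law above the deconfinement temperature $T_c$ \cite{borgs}. The coefficient of the area, the spatial string tension $\sigma_s$, is thus a non-perturbative observable of the plasma. At high temperature it is described by dimensional reduction \cite{dimred}, but near $T_c$ there is no small parameter. For large $N$, simulations show that $\sigma_s$ stays at its zero-temperature value $\sigma$ up to $T_c$ and is discontinuous there \cite{ltw}.

Gauge/string duality gives access to this region. Andreev and Zakharov \cite{az} found
\begin{equation}\label{AZ}
\sigma_s=\sigma\,\frac{T^2}{T_c^2}\exp\Bigl\{\frac{T_c^2}{T^2}-1\Bigr\}\,.
\end{equation}
Andreev \cite{andreev} obtained the same expression from a ten-dimensional metric and showed that it describes the $N=2,3$ lattice data for $1.2\,T_c\leq T\leq 3\,T_c$. It remains in use \cite{andreev26}. However, the metric behind it is postulated rather than derived from field equations, and the formula is continuous at $T_c$. Backgrounds that do solve field equations are supplied by improved holographic QCD \cite{ihqcd,gkmn}. In this and related settings $\sigma_s$ has been computed one model at a time \cite{aks,others}. We know of no result on $\sigma_s/\sigma$ that holds for a general dilaton potential.

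In this paper we prove one. Let $p$, $\varepsilon$ and $s$ be the equilibrium pressure, energy density and entropy density, and put
\begin{equation}\label{I}
\I(T)=\int_s^\infty\frac{d\tilde s}{\tilde s}\biggl[\frac{s}{\tilde s-s}-\frac{Ts}{\varepsilon(\tilde s)-\varepsilon(s)}\biggr]\,.
\end{equation}
This is positive because $\varepsilon(s)$ is convex. We show that throughout the deconfined phase
\begin{equation}\label{main}
\boxed{\;\frac{\sigma_s}{\sigma}<\frac{T\varepsilon}{T_c^2\,s}\;\e^{-\I(T)}\;}
\end{equation}
At $T_c$ one has $\varepsilon=T_c s$, so the tension falls at the transition by more than the factor $\e^{-\I(T_c)}$. We then sharpen \eqref{main} under mild further assumptions, and derive a lower bound which shows that the drop can be arbitrarily small.

We use the action of \cite{ihqcd},
\begin{equation}\label{action}
S=\frac{1}{16\pi G_5}\int d^5x\sqrt{-g}\,\Bigl[R-\frac43(\partial\Phi)^2+V(\Phi)\Bigr]\,,
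\end{equation}
in which strings couple to the metric $\e^{4\Phi/3}g_{\mu\nu}$. The potential is written in terms of the superpotential $W$ of the vacuum as
\begin{equation}\label{V}
V=12\,W^2(1-X^2)\,,\qquad X=\frac34\,\frac{W_\Phi}{W}\,.
\end{equation}
A subscript $\Phi$ denotes a derivative. With $\lambda=\e^\Phi$ the 't~Hooft coupling, $X=-\beta(\lambda)/3\lambda$. We assume that

\smallskip
\noindent(a) $X$ is smooth and $0<X<1$;

\noindent(b) $X\to0$, $X_\Phi\to0$ and $W\to1$ as $\Phi\to-\infty$;

\noindent(c) $X<\frac12$ for $\Phi<\Phi_*$ and $X>\frac12$ for $\Phi>\Phi_*$, for some $\Phi_*$.
\smallskip

\noindent Condition (b) expresses asymptotic freedom, and (c) says that the vacuum confines through a single wall. Otherwise $X$ is arbitrary. In particular, it need not be monotonic.

\section{Calculating the Spatial String Tension}

Both phases are described by metrics of the form
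\begin{equation}\label{metric}
ds^2=\e^{2A}\bigl(-f\,dx_0^2+d\vec x^{\,2}\bigr)+\frac{n^2}{f}\,dA^2\,,
\end{equation}
where $f$, $n$ and $\Phi$ depend on $A$. The boundary is at $A\to\infty$, where $f,n\to1$. A prime will mean $d/dA$. The scale factor seen by a string is $\e^\psi$, with $\psi=A+\frac23\Phi$.

Take a long spatial rectangle of width $r$, and cut off the boundary at a finite $A$. As in \cite{andreev}, we may add a compact internal space with warped line element $dl$ and place the quarks at any two of its points. The Nambu--Goto action per unit length is \cite{wilson}
\[
E=\frac{1}{2\pi\alpha'}\int\sqrt{\e^{4\psi}dx^2+\e^{2\psi}\bigl(\e^{4\Phi/3}n^2f^{-1}dA^2+dl^2\bigr)}\,.
\]
Dropping the last two terms gives $E\geq\sigma_s r$, where
\begin{equation}\label{sigmas}
\sigma_s=\frac{1}{2\pi\alpha'}\min_A\e^{2\psi}\,.
\end{equation}
Conversely, let the string cross the internal space at the cutoff, descend to the minimum of $\psi$, run along $x$ and climb back. Its action is $\sigma_s r$ plus a constant. So \eqref{sigmas} is the tension, and the internal space plays no further role.

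In the vacuum $f=1$, $n=1/W$ and $\Phi=\Phi_0(A)$, with $\Phi_0'=-3X(\Phi_0)$. Write $X_0(A)=X(\Phi_0(A))$. Since $\psi'=1-2X_0$, the minimum of $\psi$ is at the wall $A_*$, defined by $\Phi_0(A_*)=\Phi_*$. Hence
\begin{equation}\label{sigma}
\sigma=\frac{1}{2\pi\alpha'}\,\e^{2A_*+4\Phi_*/3}\,.
\end{equation}
The confined phase has the same geometry, so there $\sigma_s=\sigma$ and $p=0$.

The deconfined phase is a black brane with a horizon at $A=A_h$. A subscript $h$ denotes a value there. In terms of
\[
\xi=-\tfrac13\Phi'\,,\qquad P=\e^{4A}f/n\,,
\]
the field equations \cite{gkmn} read
\begin{align}
n'&=4\xi^2n\,, & P'&=\tfrac13Vn\,\e^{4A}\,,\label{constraint}\\
(P\xi)'&=\tfrac18V_\Phi\,n\,\e^{4A}\,, & P'&=C+4(1-\xi^2)P\,,\label{dynamic}
\end{align}
with $P_h=0$. The constant $C=\e^{4A}f'/n$ fixes the temperature, and the horizon area fixes the entropy:
\begin{equation}\label{Ts}
C=4\pi T\e^{3A_h}\,,\qquad s=\frac{\e^{3A_h}}{4G_5}\,.
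\end{equation}
To compare with the vacuum, write $\Phi(A)=\Phi_0\bigl(A-\delta(A)\bigr)$. The two solutions belong to the same gauge theory if $\delta\to0$ at the boundary.

For the energy we use the superpotential, as in the positive energy theorems of \cite{positive}. Define
\[
D=X(\Phi)-\xi=X(\Phi)\,\delta'\,,\qquad Y=nW^2(\Phi)\,\e^{4A}\,,\qquad M=Y-P\,.
\]
Equations \eqref{V} and \eqref{constraint} alone give
\begin{equation}\label{mass}
Y'=4(1-X^2+D^2)Y\,,\qquad P'=4(1-X^2)Y\,,\qquad M'=4D^2Y\,.
\end{equation}
The Brown--York energy with the counterterm $W$, which is the energy measured from the vacuum, is
\begin{equation}\label{energy}
\varepsilon=\frac{3m}{16\pi G_5}\,,\qquad m=M(\infty)\,.
\end{equation}

\subsection{Variational Analysis}

There may be several black branes at a given temperature, and we need a property that singles out the one of lowest free energy. Static black holes are known to extremize the energy at fixed horizon area \cite{sw}. Here we show that the equilibrium brane is a global minimum among homogeneous initial data.

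By a \emph{configuration} we mean a number $A_h$ and an absolutely continuous function $\Phi$ on $[A_h,\infty)$ with $\delta\to0$ and $\int\e^{4A}D^2\,dA<\infty$. Its functions $n$ and $P$ are defined by \eqref{constraint} with $n(\infty)=1$ and $P_h=0$. Its entropy and energy are given by \eqref{Ts} and \eqref{energy}. Every black brane of finite energy is a configuration. Put
\begin{equation}\label{F}
\F=16\pi G_5(\varepsilon-Ts)=3m-4\pi T\e^{3A_h}\,,\qquad T_c=\inf\frac{\varepsilon}{s}\,,
\end{equation}
where the infimum is over all configurations.

Two simple constructions will be used. The first is to take the vacuum profile and put a horizon at $A_*$. Then $D=0$ and $m=W(\Phi_*)\e^{4A_*}$, so
\begin{equation}\label{Tstar}
T_c\leq T_*\equiv\frac{3}{4\pi}\,W(\Phi_*)\,\e^{A_*}\,.
\end{equation}
The second is to keep the profile of any configuration and move its horizon out to some $A>A_h$. This subtracts the constant $P(A)$ from $P$, and so changes the mass as
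\begin{equation}\label{cut}
m\longrightarrow m+P(A)\,.
\end{equation}

We now prove that for $T\geq T_c$ the minimum of $\F$ is attained, and that every minimizer is a smooth black brane of temperature $T$.

\smallskip
\noindent\emph{A priori bounds.} Take a configuration with $\F\leq0$. Using \eqref{cut}, move its horizon to the point where $3P(A)-4\pi T\e^{3A}$ is smallest. This does not increase $\F$, and afterwards
\[
4(1-X_h^2)M_h=P'(A_h)\geq4\pi T\e^{3A_h}\geq3m\,.
\]
As $M_h\leq m$, it follows that $\Phi_h\leq\Phi_*$ and $M_h\geq\frac34m$. Since $Y\geq M$, the last equation in \eqref{mass} then gives
\begin{equation}\label{apriori}
4\int_{A_h}^\infty D^2\,dA\leq\ln\frac{m}{M_h}\leq\ln\frac43\,.
\end{equation}
The first equation in \eqref{mass} is solved by $Y=QZ$, where
\[
Q=\e^{4A}\exp\Bigl\{4\int_A^\infty X^2\Bigr\}\,,\qquad Z=\exp\Bigl\{-4\int_A^\infty D^2\Bigr\}\,.
\]
Thus $Y\geq\frac34\e^{4A}$. Together with $Y_h\leq m\leq\frac{4\pi}{3}T\e^{3A_h}$, this yields
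\begin{equation}\label{apriori2}
\e^{A_h}\leq\frac{16\pi}{9}\,T\,,\qquad\int_{A_h}^\infty\e^{4A}D^2\,dA\leq\frac m3\,.
\end{equation}

\smallskip
\noindent\emph{Compactness.} Consider a sequence of such configurations with bounded $T$, and continue each below its horizon with $D=0$. By (b), $X_0'/X_0\to0$, so $1/X_0(A)\leq c\,\e^{A}$ for large $A$. Integrate $\delta'=D/X_0(A-\delta)$ inward from infinity. The Cauchy--Schwarz inequality and \eqref{apriori2} give $|\delta|\leq c'\e^{-A}$ above some value of $A$, uniformly along the sequence. Below that value, $\Phi'=3(D-X)$ is locally bounded in $L^2$. So along a subsequence $D$ converges weakly and $\Phi$ converges locally uniformly, and the limit has $\delta\to0$.

The horizons cannot recede to $-\infty$. If they did, then $m\to0$ and the limit would be the vacuum. At some fixed $A$ we would eventually have $\Phi>\Phi_*+1$. But $\Phi_h\leq\Phi_*$, and wherever $\Phi>\Phi_*$ we have $\Phi'\leq3(D-\frac12)\leq\frac32D^2$. By \eqref{apriori}, $\Phi$ never exceeds $\Phi_*+\frac38\ln\frac43$ outside the horizon, which is a contradiction. So $A_h$ converges along a subsequence. By \eqref{apriori2}, this also shows that $T_c>0$.

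Next, an integration by parts in $m=Q_hZ_h+\int Q\,dZ$ gives
\[
m=Q_h+\int_{A_h}^\infty Q'\,(1-Z)\,dA\,,\qquad Q'=4(1-X^2)Q>0\,.
\]
The functions $Q$ and $Q'$ converge pointwise, because at large $A$ the integrand $X^2$ is dominated by a multiple of the integrable function $X_0^2$. The factor $1-Z$ is lower semicontinuous under weak convergence of $D$. By Fatou's lemma, so is $m$. A minimizer therefore exists for each $T>T_c$. Letting $T\downarrow T_c$ gives one at $T_c$, with $\F=0$ and $s>0$.

\smallskip
\noindent\emph{Field equations.} Let $\Phi\to\Phi+\eta$, where $\eta$ vanishes at large $A$. There $Y$ is unchanged, so the variation of $m$ is that of $-P$, namely
\[
\int_{A_h}^\infty\Bigl[\tfrac89P\Phi'\eta'-\tfrac13V_\Phi\,n\,\e^{4A}\eta\Bigr]dA\,.
\]
Since $\eta(A_h)$ is free, a minimizer obeys $P\xi=\frac18\int_{A_h}^AV_\Phi\,n\,\e^{4A}$. As $P'(A_h)>0$, this makes $\xi$ continuous up to the horizon and, by iteration, smooth. It is the first equation in \eqref{dynamic}. Combined with \eqref{constraint}, it shows that $P'-4(1-\xi^2)P$ has zero derivative, which is the second. Finally, varying $A_h$ gives $C=4\pi T\e^{3A_h}$. This completes the proof.

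\smallskip
So the minimizers are exactly the equilibrium branes, $T_c$ is the deconfinement temperature, and $p=-\min\F/16\pi G_5$. We have also recovered the first-order transition found in \cite{gkmn}.

Let $\varepsilon(s)$ be the Legendre transform of $p(T)$. No configuration of entropy $\tilde s$ has energy below $\varepsilon(\tilde s)$. Applying this to \eqref{cut}, we find that an equilibrium brane satisfies
\begin{equation}\label{key}
\frac{3P(A)}{16\pi G_5}\geq\varepsilon(\tilde s)-\varepsilon(s)\geq T(\tilde s-s)\,,\qquad\tilde s=\frac{\e^{3A}}{4G_5}\geq s\,.
\end{equation}
With $t=A-A_h$, the outer inequality reads
\begin{equation}\label{P0}
P\geq P_0\equiv\frac C3\bigl(\e^{3t}-1\bigr)\,.
\end{equation}

\subsection{Analytical Calculations}

From now on we consider an equilibrium brane with $T\geq T_c$. We first locate its horizon. The function $D$ cannot vanish identically, for then \eqref{dynamic} and \eqref{mass} would give $C=4(1-X^2)m$ and force $X$ to be constant. Hence $M_h<m$. At the horizon $C=4(1-X_h^2)M_h$, so
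\begin{equation}\label{kappa}
1-X_h^2>\frac{C}{4m}=\frac{3Ts}{4\varepsilon}\,,\qquad\text{that is,}\qquad 2X_h<\kappa\equiv\sqrt{1-\frac{3p}{\varepsilon}}\,.
\end{equation}
Since $\kappa\leq1$, we get $\Phi_h<\Phi_*$. The horizon always lies in front of the vacuum wall.

Next we locate the minimum in \eqref{sigmas}. Put $w=A-\ln n$, so that $w'=1-4\xi^2$. Then $P'=C+(3+w')P$, while $P_0'=C+3P_0$. Both $P$ and $P_0$ equal $Ct+O(t^2)$ near the horizon, and integration gives
\begin{equation}\label{w}
w-w_h=\ln\frac{P}{P_0}+C\int_{A_h}^A\Bigl(\frac1{P_0}-\frac1P\Bigr)dA\,.
\end{equation}
By \eqref{P0}, this is non-negative. Moreover, $2\psi'-w'=(1-2\xi)^2\geq0$. So $2(\psi-\psi_h)\geq w-w_h\geq0$, and
\begin{equation}\label{horizon}
\sigma_s=\frac{1}{2\pi\alpha'}\,\e^{2A_h+4\Phi_h/3}\,.
\end{equation}
This formula appears in \cite{aks}, where the dominance of the horizon was checked numerically for one potential. We see that it holds for all of them.

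Now let $A\to\infty$ in \eqref{w}, where $w-A\to0$ and $P\e^{-4A}\to1$. The result is
\[
\frac{\e^{A_h}}{n_h}=\frac{4\pi T}{3}\,\e^{-\J}\,,\qquad\J=C\int_{A_h}^\infty\Bigl(\frac1{P_0}-\frac1P\Bigr)dA\,.
\]
Inserting this into $C=\frac13V_hn_h\e^{4A_h}$, we obtain
\begin{equation}\label{Vh}
V_h=16\,q^2\,\e^{-\J}\,,\qquad q\equiv\pi T\e^{-A_h}\,.
\end{equation}
The integral $\J$ is bounded on both sides. Changing the variable to $\tilde s$ and using the first inequality in \eqref{key} gives $\J\geq\I$. On the other hand, $P'\leq C+4P$ implies $P\leq\frac C4(\e^{4t}-1)$. Therefore\footnote{The upper bound on $\J$ is equivalent to Mezei's bound on the butterfly velocity \cite{mezei}.}
\begin{equation}\label{J}
\I\leq\J\leq\ln\tfrac43\,.
\end{equation}

It remains to compare with the vacuum. Introduce
\begin{equation}\label{Omega}
\Omega(\Phi)=W^2\e^{-4\Phi/3}\,,\qquad\frac{\Omega_\Phi}{\Omega}=\frac43\,(2X-1)\,.
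\end{equation}
By (c), $\Omega$ has its global minimum at $\Phi_*$, the very point that determines $\sigma$. Both tensions have the form $W^2\e^{2A}/(2\pi\alpha'\,\Omega)$. At the wall $W\e^{A}=\frac{4\pi}{3}T_*$, and at the horizon $W_h^2=V_h/[12(1-X_h^2)]$. With \eqref{Vh}, we arrive at the exact relation
\begin{equation}\label{exact}
\frac{\sigma_s}{\sigma}=\frac{T^2}{T_*^2}\cdot\frac{3}{4(1-X_h^2)}\cdot\e^{-\J}\cdot\frac{\Omega(\Phi_*)}{\Omega(\Phi_h)}\,.
\end{equation}
The four factors are bounded by \eqref{Tstar}, \eqref{kappa}, \eqref{J} and \eqref{Omega}, respectively. This proves \eqref{main}. Since $\varepsilon\leq Ts$, it follows in particular that
\begin{equation}\label{drop}
\frac{\sigma_s(T)}{\sigma}<\frac{T^2}{T_c^2}\,,\qquad\frac{\sigma_s(T_c^+)}{\sigma}<\e^{-\I(T_c)}<1\,.
\end{equation}

So far we have replaced the last factor in \eqref{exact} by $1$, which is wasteful well above $T_c$. To do better, make three further assumptions:

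\smallskip
\noindent(d) $V$ is increasing;

\noindent(e) the equilibrium branes form one continuous family for $T\geq T_c$;

\noindent(f) $s/T^3$ and $p/\varepsilon$ increase with $T$.
\smallskip

\noindent By (f), the quantities $q$, $\kappa$ and
\[
\omega\equiv\frac{q^2}{1-\kappa^2/4}\;\propto\;\frac{T\varepsilon}{s^{5/3}}
\]
all decrease with $T$. We may thus regard $\kappa$ as a function of $\omega\leq\omega_c\equiv\omega(T_c)$. From \eqref{kappa}, \eqref{Vh} and \eqref{J} we have
\begin{equation}\label{window}
V_h\geq12\,q^2\,,\qquad W_h^2<\bar\omega\equiv\tfrac43\,\e^{-\I(T)}\,\omega(T)\,,
\end{equation}
and $\bar\omega\geq\omega(T)$. By (d), we also have $W^2(\Phi_*)=V(\Phi_*)/9\geq\frac43q^2(T_c)=\omega_c$. So as $\Phi$ runs from $\Phi_h$ to $\Phi_*$, the function $W^2$ covers the interval $[\bar\omega,\omega_c]$.

Take any $\Phi$ for which $W^2$ lies in this interval, and define $T_2$ by $W^2=\omega(T_2)$. There is a temperature $T_1$ with
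\[
2X(\Phi)\leq\kappa(T_1)\,,\qquad V(\Phi)\geq12\,q^2(T_1)\,.
\]
Indeed, if $\Phi\geq\Phi_h(T_c)$, then $T_1=T_c$ works by (c) and (d). Otherwise $\Phi=\Phi_h(T_1)$ for some $T_1$ by (e), and we apply \eqref{kappa} and \eqref{window}. If $T_2\leq T_1$, the first inequality gives $2X\leq\kappa(T_2)$. If $T_2>T_1$, the second gives
\[
1-X^2=\frac{V}{12W^2}\geq\frac{q^2(T_2)}{\omega(T_2)}=1-\frac{\kappa^2(T_2)}{4}\,.
\]
In both cases $2X\leq\kappa$, with $\kappa$ evaluated at $\omega=W^2$. Now \eqref{Omega} can be written as
\[
\ln\frac{\Omega(\Phi_h)}{\Omega(\Phi_*)}=\int_{\Phi_h}^{\Phi_*}\Bigl(\frac1{2X}-1\Bigr)\,d\ln W^2\,,
\]
and the integrand is non-negative. Keeping only the interval $[\bar\omega,\omega_c]$, we obtain the refined bound
\begin{equation}\label{refined}
\boxed{\;\frac{\sigma_s}{\sigma}<\frac{T\varepsilon}{T_c^2\,s}\;\e^{-\I-\R}\,,\qquad\R=\int_{\bar\omega}^{\omega_c}\Bigl(\frac1\kappa-1\Bigr)\frac{d\omega}{\omega}\;}
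\end{equation}
where $\R=0$ if $\bar\omega\geq\omega_c$. Like \eqref{main}, it involves only the equation of state.

\subsection{A Lower Bound}

To bound $\sigma_s$ from below, we limit how fast the $\beta$ function varies. We keep (a)--(c), drop (d)--(f), and suppose that
\begin{equation}\label{slow}
0\leq\gamma\equiv3X_\Phi\leq\gamma_0\leq1\qquad\text{for }\Phi\leq\Phi_*\,.
\end{equation}
By \eqref{V} and \eqref{mass}, the first equation in \eqref{dynamic} reads $(P\xi)'=XP'-\gamma XY$. Since $X'=-\gamma\xi$, this is $(PD)'=\gamma(PD+XM)$. For $u=P\delta'=PD/X$ it becomes
\begin{equation}\label{u}
u'=\gamma\bigl[M+(2-\delta')\,u\bigr]\,,\qquad u(A_h)=0\,.
\end{equation}
As long as $\Phi\leq\Phi_*$, the source term is non-negative. Hence $u\geq0$ and $u'\leq\gamma_0(m+2u)$. Also $P\geq m(\e^{3t}-1)$, by \eqref{P0} and $C\geq3m$. Thus
\[
0\leq\delta'\leq\frac{\e^{2\gamma_0t}-1}{2(\e^{3t}-1)}<\frac12\,.
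\]
So $\Phi$ decreases outward and stays below $\Phi_*$, and the estimate holds for all $t$. Integrating it, we get
\[
0\leq-\delta_h\leq\frac L2\,,\qquad L=\int_0^\infty\frac{\e^{2\gamma_0t}-1}{\e^{3t}-1}\,dt=\frac{\pi^2}{27}\,\gamma_0+O(\gamma_0^2)\,.
\]
Therefore $\Phi_0(A_h+L/2)\leq\Phi_h<\Phi_*$, and \eqref{sigma} and \eqref{horizon} give
\[
\ln\frac{\sigma_s}{\sigma}\geq2\int_{A_*}^{A_h+L/2}(1-2X_0)\,dA-L\,.
\]
For every equilibrium brane we have $A_h+L/2>A_*$. By \eqref{kappa} and the monotonicity of $X$, we also have $2X_0(A_h+L/2)<\kappa$. Apply this at each entropy between $s_c=s(T_c^+)$ and $s$.\footnote{If there is a further first-order transition, $\kappa$ increases across the coexistence interval, so the inequality holds there too.} The result is
\begin{equation}\label{lower}
\ln\frac{\sigma_s}{\sigma}\geq\frac23\int_{s_c}^{s}\bigl(1-\kappa(\tilde s)\bigr)\frac{d\tilde s}{\tilde s}-L\,.
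\end{equation}

Two comments on the accuracy of these bounds may be useful.

\smallskip
\noindent(i) Let $\chi$ be an increasing function with bounded slope that obeys (a)--(c), and take $X(\Phi)=\chi(\nu\Phi)$. Then $\gamma_0=O(\nu)$, and \eqref{lower} shows that $\sigma_s(T_c^+)/\sigma\to1$ as $\nu\to0$. So the inequality $\sigma_s(T_c^+)<\sigma$ cannot be strengthened by any universal factor.

\smallskip
\noindent(ii) For the same family, the factor $\e^{-\I(T_c)}$ is exact to first order in $\nu$. This comment is ordinary perturbation theory, and we do not estimate its remainder.\footnote{Expansions of this type have been used for the thermodynamics in \cite{adiabatic}.} Let $\gamma_*=\gamma(\Phi_*)$. To leading order the critical horizon sits at the wall, and \eqref{u} gives $\delta'=\gamma_*t/(\e^{3t}-1)$. Hence $\ln(\sigma_s/\sigma)=2\delta_h=-\pi^2\gamma_*/27$. Up to terms quadratic in $D$, the energy is that of the vacuum profile, so $\varepsilon/s=T_c\bigl[1+\gamma_*(A_h-A_*)^2\bigr]$. This yields $\I(T_c)=\pi^2\gamma_*/27$ and a squared sound speed $c_s^2(T_c^+)=2\gamma_*/9$. To this order, then,
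\begin{equation}
\ln\frac{\sigma_s(T_c^+)}{\sigma}=-\I(T_c)=-\frac{\pi^2}{6}\,c_s^2(T_c^+)\,.
\end{equation}

\subsection{Comparison with Lattice and Predictions}

A simple summary of the lattice thermodynamics is the fuzzy bag pressure $p\propto T^4-T_c^2T^2$ \cite{fuzzy}. As an illustration we adopt it for all $T\geq T_c$. With $y=T^2/T_c^2$, one has
\[
\frac{T\varepsilon}{T_c^2\,s}=\frac{y(3y-1)}{2(2y-1)}\,,\qquad\kappa^2=\frac{2}{3y-1}\,,\qquad\omega\propto\frac{(2+\kappa^2)^{2/3}}{(4-\kappa^2)^{5/3}}\,.
\]
Both integrals can be done by partial fractions:
\begin{align}
\I&=\ln\frac43+\frac{2y-1}{6y+1}\ln\frac{2(6y-1)}{3(2y-1)}-\frac{y}{3y-1}\ln\frac{6y-1}{3y}\,,\label{Ifuzzy}\\
\R&=\biggl[\frac56\ln\frac{2+\kappa}{2-\kappa}+\frac{2\sqrt2}{3}\arctan\frac{\kappa}{\sqrt2}-\ln\omega\biggr]_{\kappa=\bar\kappa}^{\kappa=1}\,.\label{Rfuzzy}
\end{align}
Here $\bar\kappa$ is the value of $\kappa$ at $\omega=\min(\bar\omega,\omega_c)$. Evaluating these expressions gives Table~1.

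\begin{table}[ht]
\centering
\begin{tabular}{l|ccccc}
$T/T_c$ & $1$ & $1.2$ & $1.5$ & $2$ & $3$\\ \hline
$\I$ & $0.204$ & $0.235$ & $0.256$ & $0.271$ & $0.280$\\
$\bar\kappa$ & $1$ & $0.820$ & $0.625$ & $0.453$ & $0.295$\\
$\R$ & $0$ & $0.024$ & $0.105$ & $0.223$ & $0.370$\\ \hline
bound \eqref{main} & $0.815$ & $1.01$ & $1.43$ & $2.40$ & $5.20$\\
bound \eqref{refined} & $0.815$ & $0.981$ & $1.29$ & $1.92$ & $3.59$\\
formula \eqref{AZ} & $1$ & $1.06$ & $1.29$ & $1.89$ & $3.70$
\end{tabular}
\caption{\small Upper bounds on $\sigma_s/\sigma$ for the fuzzy bag equation of state, compared with the Andreev--Zakharov formula.}
\end{table}

At the four temperatures from $1.2\,T_c$ to $3\,T_c$, the refined bound on $\sqrt{\sigma_s/\sigma}$ is within $4\%$ of the curve that describes the lattice data in \cite{andreev}. Nothing has been fitted. That curve thus lies close to the upper limit allowed by Einstein--dilaton gravity, and it exceeds the limit at both ends of the range. In particular, no potential obeying (a)--(c) can produce both the fuzzy bag pressure and \eqref{AZ} at $1.2\,T_c$.

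At $T_c$, formula \eqref{AZ} is excluded for every such potential, whatever its equation of state. A discontinuity was observed for $SU(8)$ in \cite{ltw}. Equation \eqref{drop} predicts its sign and a minimum size, which for the fuzzy bag is $18\%$. A quantitative test needs the large $N$ equation of state and $\sigma_s/\sigma$ normalized at $T=0$. We have not carried it out.

\section{Concluding Comments}

\noindent(i) The bounds \eqref{main} and \eqref{refined} do not involve $\alpha'$, $G_5$ or the potential, and they are unchanged if $p$ is rescaled. They are therefore independent of $N$ to the extent that $p/(N^2-1)T^4$ is a universal function of $T/T_c$. This is the counterpart of the universality proposed in \cite{andreev}.

\smallskip
\noindent(ii) The horizon value \eqref{horizon} also gives the drag force $-\sigma_s v$ on a slow heavy quark \cite{drag}. By the Einstein relation, the spatial diffusion constant is $D_s=T/\sigma_s$. So \eqref{drop} implies
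\begin{equation}
2\pi TD_s>2\pi\,\frac{T_c^2}{\sigma}
\end{equation}
at all $T\geq T_c$. For the large $N$ value $T_c/\sqrt\sigma=0.597$ \cite{ltw}, the right-hand side is about $2.2$.

\smallskip
\noindent(iii) Our results concern classical strings in the two-derivative theory \eqref{action}. The proof uses the single wall and the exponent $\frac43$ in the string metric, which together make $\Omega$ and the vacuum $\psi$ minimal at the same point. It does not cover several walls or several scalars. Nor should it be applied close to $T_c$ for $N=2,3$, where the transition is continuous or only weakly first order. A large $N$ measurement that violated \eqref{main} would exclude the whole class (a)--(c), and no adjustment of the potential within it could repair this. Whether the equation of state alone gives a lower bound, without \eqref{slow}, remains open.

\end{document}
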